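\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\IH}{{\mathbb H}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gc}{{\mathfrak c}}
\newcommand{\rH}{{\rm H}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\NS}{\operatorname{NS}}

\title{Picard numbers of abelian varieties over $\Q$ and class numbers}
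\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hulek and Laface showed that the Picard number of any complex abelian variety is attained, in the same dimension, over some number field. We ask whether this field can be taken to be $\Q$, and find that the answer depends on the inverse class number problem. If every positive integer is the class number of an imaginary quadratic field, then $\Q$ suffices in every dimension. Conversely, if $\Q$ suffices in infinitely many dimensions, then every sufficiently large prime is such a class number. Unconditionally, $\Q$ suffices in all dimensions $g\leq 10^{1900}$, and a single field of degree $(\log g)^{O(\log\log\log g)}$ suffices in dimension $g$. We also determine the possible ranks of the group of divisor classes defined over $\Q$, and compute the asymptotic density of these ranks over every number field.
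\end{abstract}

\maketitle

\section{Introduction}

The Picard number $\rho(A)$ of a complex abelian variety $A$ is the rank of its N\'eron--Severi group. If $A$ has dimension $g$, then $1\leq\rho(A)\leq h^{1,1}(A)=g^2$. Hulek and Laface \cite{HL} studied the set $R_g$ of values which occur. They proved that $R_g$ has gaps when $g\geq3$, that nevertheless $\#R_g\sim g^2$, and that a large Picard number forces a large power of an elliptic curve with complex multiplication (CM) to be an isogeny factor. Laface \cite{Laface} has considered the same questions in positive characteristic.

This article is about the arithmetic side of the problem. By \cite[Corollary 8.2]{HL}, whose proof is due to Moonen, each element of $R_g$ is attained over some number field. The argument is by specialization and does not identify the field. For a number field $k\subset\C$ we therefore put
\[
R_g(k):=\{\rho(A_\C)\mid A \text{ an abelian variety of dimension $g$ over } k\}\subset R_g,
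\]
and ask whether $R_g(\Q)=R_g$. Since only one numerical invariant is prescribed, one might expect a few explicit constructions to settle this. Our main result places the question between two forms of a well-known open problem in number theory. Throughout, a \emph{class number} is the class number of an imaginary quadratic field.

\begin{thm}\label{main1}
\noindent
\begin{itemize}
\item[(1)] If every positive integer is a class number, then $R_g(\Q)=R_g$ for all $g$.
\item[(2)] If $R_g(\Q)=R_g$ for infinitely many $g$, then every sufficiently large prime is a class number. More generally, let $k$ be a number field of degree $d$ with $R_g(k)=R_g$ for infinitely many $g$. Then for every sufficiently large prime $p$, one of $p,2p,\dots,dp$ is a class number.
\end{itemize}
\end{thm}

The hypothesis of (1) is expected to hold: the heuristics of Soundararajan \cite{Sound}, refined in \cite{HJKMP}, predict many fields of each class number. On the other hand, to our knowledge it is not even known that infinitely many primes are class numbers. We do not decide whether $R_g(\Q)=R_g$ for all $g$. By Theorem \ref{main1}, a proof would show that all large primes are class numbers, and a counterexample would show that some positive integer is not one. Without any hypothesis we prove the following.

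\begin{thm}\label{main2}
\noindent
\begin{itemize}
\item[(1)] One has $R_g(\Q)=R_g$ for all $g\leq 10^{1900}$.
\item[(2)] One has $\#R_g(\Q)=g^2-O(g^{3/2})$, and
\[
\frac1x\sum_{g\leq x}\#\big(R_g\setminus R_g(\Q)\big)=O\big(x^{1+1/512}\big).
\]
\item[(3)] For every $g$ there is a number field $k_g$ with $R_g(k_g)=R_g$, whose degree is at most $(\log g)^{O(\log\log\log g)}$ as $g\to\infty$.
\end{itemize}
\end{thm}

Part (1) uses the class number computations of Watkins \cite{Watkins} and of Platt and Trudgian \cite{PT}. No other statement in this article depends on a machine computation.

One may also require the divisor classes to be defined over $k$. Let $\rho_k(A)$ be the rank of the Galois invariant part of $\NS(A_{\bar k})$, and let $P_g(k)$ be the set of its values on abelian varieties of dimension $g$ over $k$. Here the asymptotic completeness found by Hulek and Laface can fail.

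\begin{thm}\label{main3}
Let $k$ be a number field.
\begin{itemize}
\item[(1)] If $k$ has a real embedding, then
\[
P_g(k)=\Big\{\sum_j \tfrac12 b_j(b_j+1)\ \Big|\ b_j,m_j\in\Z_{\geq1},\ \sum_j m_jb_j=g\Big\}.
\]
\item[(2)] The limit of $\#P_g(k)/g^2$ exists. It equals $1$ if $k$ contains the Hilbert class field of an imaginary quadratic field, and $1/2$ otherwise.
\end{itemize}
\end{thm}

It is known that class groups govern the descent of a single power $E^n$ of a CM elliptic curve. Weil restriction gives a model over $\Q$, up to isogeny, when the class number divides $n$. In the other direction, Fit\'e and Guitart \cite{FG} restricted the class group when such a model exists, and Narbonne \cite{Narbonne} studied the corresponding question for fields of moduli. What we add is the passage between these descent problems and the sets $R_g$. Some Picard numbers force arbitrarily many powers with different CM fields to appear together. Conversely, every Picard number can be produced from powers whose exponents decrease doubly exponentially, so that very few fields are needed.

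Section \ref{sec:prelim} collects the tools, and Section \ref{sec:reduced} contains the reduction just described. In Section \ref{sec:realize} we prove Theorem \ref{main1}(1) and Theorem \ref{main2}. Theorem \ref{main1}(2) is proved in Section \ref{sec:converse}, and Theorem \ref{main3} in Section \ref{sec:rational}.

\section{Preliminary work}\label{sec:prelim}

We write $t(n):=n(n+1)/2$ for the $n$-th triangular number. Note that $t(m)+t(n)\leq t(m+n)$.

\subsection{The real endomorphism algebra}
Let $A$ be an abelian variety over a subfield $k\subset\C$, where we allow $k=\C$ and put $\rho_\C=\rho$. Choose a polarization over $k$. We use the following standard facts \cite[\S\S19--21]{Mumford}. The number $\rho_k(A)$ is the dimension of the subspace of $\End_k(A)\otimes\R$ fixed by the Rosati involution. In particular, $\rho_k$ is additive over the $k$-isotypic components of $A$. The algebra $\End_k(A)\otimes\R$ is a product of matrix algebras over $\R$, $\C$ and $\IH$, on each of which the involution can be identified with conjugate transposition.

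We call these factors the \emph{blocks} of $A$. They decompose the tangent space $T_0A_\C=\rH_1(A_\C,\R)$ into non-zero complex subspaces. If $\gamma$ denotes the complex dimension of the subspace belonging to a block, the possibilities are:
\[
\begin{array}{c|c|c}
\text{block}&\text{condition on $\gamma$}&\text{contribution to $\rho_k(A)$}\\ \hline
M_n(\R)& n\mid\gamma & t(n)\\
M_n(\C)& n\mid\gamma & n^2\\
M_n(\IH)& 2n\mid\gamma & n(2n-1)=t(2n-1).
\end{array}
\]
If $A$ is $k$-isotypic, the centre $Z$ of $\End_k(A)\otimes\Q$ is a totally real or a CM field, and the blocks correspond to its archimedean places. They all have the same $\gamma$, because $\rH_1(A_\C,\Q)$ is a vector space over $Z$.

\begin{lemma}\label{blocks}
\noindent
\begin{itemize}
\item[(1)] If $k=\C$, then $\gamma\geq4n$ for every block $M_n(\IH)$.
\item[(2)] If $k\subset\R$, then $\gamma\geq2n$ for every block $M_n(\C)$, and $\gamma\geq4n$ for every block $M_n(\IH)$.
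\item[(3)] If $A$ is $k$-isotypic of dimension $g$ and $\rho_k(A)>t(g)$, then $A$ is $k$-isogenous to $E^g$ for an elliptic curve $E$ with CM defined over $k$, and $\rho_k(A)=g^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Such a block comes from a factor $Y^n$ with $Y$ simple of type III in Albert's classification. If the centre has degree $e$, then $\gamma=n\dim Y/e$, and $2e$ divides $\dim Y$. Shimura showed that $\dim Y=2e$ does not occur \cite[Proposition 15]{Shimura}.

(2) The algebra acts on the real tangent space $T_0A_\R$, whose complexification is $T_0A_\C$. Hence $\gamma$ is the real dimension of a non-zero module over the block.

(3) By the table, a block contributes at most $t(\gamma)$ unless it is $M_n(\C)$ with $\gamma=n$. So one block is of this kind, and then all are. If there are $e$ of them, then $\rho_k(A)=g^2/e$, which forces $e=1$. Thus $Z$ is imaginary quadratic and $\End_k(A)\otimes\Q$ has dimension $g^2$ over $Z$. As this algebra acts faithfully on $\rH_1(A_\C,\Q)\cong Z^g$, it is $M_g(Z)$, and the claim follows.
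\end{proof}

\subsection{Sums of squares and triangular numbers}

\begin{defi}
A \emph{splitting} of a pair $(g,\rho)$ of positive integers is an expression
\[
\rho=\sum_{i=1}^r a_i^2+\sum_{j=1}^s t(b_j),\qquad g=\sum_{i=1}^r a_i+\sum_{j=1}^s m_jb_j,
\]
with $r,s\geq0$ and positive integers $a_i,b_j,m_j$. The $a_i$ are its \emph{square parts}, and $\sum a_i$ is its \emph{weight}.
\end{defi}

Splittings of two pairs can be concatenated to a splitting of their sum. For $N\geq0$, let $\tau(N)$ be the least value of $\sum b_j$ over all expressions $N=\sum t(b_j)$, so that $\tau(0)=0$.

\begin{lemma}\label{tau}
For all $N\geq0$ one has $\tau(N)\leq2\sqrt N$.
\end{lemma}

\begin{proof}
We use induction. For $N\geq1$ write $N=t(b)+u$ with $b\geq1$ and $0\leq u\leq b$. If $b=u=5$, then $N=20=t(4)+t(4)$, and $8\leq2\sqrt{20}$. In all other cases we claim that $2\tau(u)\leq b+2$. For $u\leq11$ this follows from $u\leq b$ and the table
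\[
\begin{array}{c|cccccccccccc}
u&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
\tau(u)&0&1&2&2&3&4&3&4&5&5&4&5.
\end{array}
\]
For $u\geq12$ the induction hypothesis gives $2\tau(u)\leq4\sqrt u\leq u+2$. Using the claim and the induction hypothesis, we obtain
\[
\tau(N)^2\leq(b+\tau(u))^2\leq b^2+b(b+2)+4u=4N. \qedhere
\]
\end{proof}

In the next statement a summand $1$ absorbs the unused dimension. This device comes from \cite[Lemma 7.2]{HL}, whose proof is credited there to Lombardo.

\begin{cor}\label{fill}
Let $G$ and $N$ be positive integers.
\begin{itemize}
\item[(1)] If $\tau(N-1)<G$, then $(G,N)$ has a splitting of weight $0$. This is the case if $4N\leq G^2$.
\item[(2)] If $\sqrt N+(8\sqrt N)^{1/2}\leq G$, then $(G,N)$ has a splitting of weight less than $G$ with at most one square part.
\end{itemize}
\end{cor}

\begin{proof}
(1) Write $N-1=\sum t(b_j)$ with $\sum b_j=\tau(N-1)$, take all $m_j=1$, and add one more term with $b=1$ and $m=G-\tau(N-1)$. The second assertion follows from Lemma \ref{tau}.

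(2) Put $c=\lfloor\sqrt{N-1}\rfloor$. Then $c<\sqrt N$ and $0\leq N-1-c^2\leq2c$, so that
\[
c+\tau(N-1-c^2)\leq c+\sqrt{8c}<G.
\]
Apply (1) to $(G-c,N-c^2)$, and add the square part $c$ if $c\neq0$.
\end{proof}

\subsection{Building blocks over $\Q$}

\begin{lemma}\label{generic}
For every $m\geq1$ there are infinitely many abelian varieties $B$ of dimension $m$ over $\Q$ with $\End(B_\C)=\Z$, no two of which are isogenous over $\C$.
\end{lemma}

\begin{proof}
Suppose finitely many have been found, and let $q$ be an odd prime at which they all have good reduction. Choose a monic $f\in\Z[x]$ of degree $2m+1$ with Galois group $S_{2m+1}$, whose reduction modulo $q$ has one double root and no other multiple root. This is possible by the Chinese remainder theorem: prescribing the factorization of $f$ modulo three further primes, we can make its Galois group contain a $(2m+1)$-cycle, a $2m$-cycle and a transposition.

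The curve $y^2=f(x)$ reduces modulo $q$ to an irreducible curve with one node. Its Jacobian $B$ therefore has semistable reduction of toric rank one, and does not acquire good reduction above $q$ over any number field. Hence $B$ is not geometrically isogenous to any of the earlier varieties. For $m=1$ it also follows that $B$ has no CM. For $m\geq2$ we use Zarhin's theorem \cite{Zarhin}: in characteristic $0$, if $f$ has degree $n\geq5$ and Galois group $S_n$, the Jacobian of $y^2=f(x)$ has geometric endomorphism ring $\Z$.
\end{proof}

For an imaginary quadratic field $K\subset\C$ with class number $h_K$, put $E_K:=\C/\ko_K$ and $j_K:=j(E_K)$. The curves $E_K$ represent the isogeny classes of CM elliptic curves, each class once. We say that $E_K^n$ \emph{descends} to $k$ if it is isogenous to $A_\C$ for some abelian variety $A$ over $k$. The facts on complex multiplication that we use can be found in \cite{Cox} and \cite[Ch.~II]{Silverman}.

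\begin{lemma}\label{weil}
Every power $E_K^n$ descends to $\Q(j_K)$, a field of degree $h_K$. If $h_K$ divides $n$, then $E_K^n$ descends to $\Q$.
\end{lemma}

\begin{proof}
The curve $E_K$ has a model over $\Q(j_K)$, and its $h_K$ conjugates are all isogenous to it. The Weil restriction of this model to $\Q$ is thus geometrically isogenous to $E_K^{h_K}$. Now take powers.
\end{proof}

\begin{prop}\label{build}
Consider a splitting of $(g,\rho)$ with square parts $a_1,\dots,a_r$. If there are distinct imaginary quadratic fields $K_1,\dots,K_r$ such that each $E_{K_i}^{a_i}$ descends to $k$, then $\rho\in R_g(k)$.
\end{prop}

\begin{proof}
Let $A_i$ be an abelian variety over $k$ which is geometrically isogenous to $E_{K_i}^{a_i}$. Choose geometrically non-isogenous varieties $B_j$ of dimension $m_j$ as in Lemma \ref{generic}, and put
\begin{equation}\label{product}
A=A_1\times\dots\times A_r\times B_1^{b_1}\times\dots\times B_s^{b_s}.
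\end{equation}
Then $\dim A=g$, and the blocks of $A_\C$ are the $M_{a_i}(\C)$ and the $M_{b_j}(\R)$. Hence $\rho(A_\C)=\rho$.
\end{proof}

\section{Reducing the CM factors}\label{sec:reduced}

We first translate membership of $R_g$ into the language of splittings. This is a routine consequence of Albert's classification, in the spirit of \cite[Section 6]{HL}.

\begin{lemma}\label{exists}
If $\rho\in R_g$, then $(g,\rho)$ has a splitting.
\end{lemma}

\begin{proof}
It suffices to split the pair $(\gamma,N)$ attached to each block, where $N$ is its contribution to the Picard number. For $M_n(\R)$ take $b=n$ and $m=\gamma/n$. For $M_n(\C)$ with $\gamma=n$ take the single square part $n$. The remaining blocks are $M_n(\C)$ with $\gamma\geq2n$ and, by Lemma \ref{blocks}(1), $M_n(\IH)$ with $\gamma\geq4n$. These satisfy $4N\leq\gamma^2$, so Corollary \ref{fill}(1) applies.
\end{proof}

By Proposition \ref{build}, only the square parts can obstruct a construction over $\Q$. We call a splitting of $(g,\rho)$ \emph{reduced} if its weight is as small as possible.

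\begin{prop}\label{reduced}
Let $a_1\geq a_2\geq\dots\geq a_r$ be the square parts of a reduced splitting of $(g,\rho)$.
\begin{itemize}
\item[(1)] One has $a_{i+1}^2<33a_i$ for $i<r$. Consequently $a_i\leq33\,g^{1/2^{i-1}}$ for all $i$, and a value which occurs more than once is at most $32$.
\item[(2)] All $a_i$ are at least $2$, and no value occurs more than three times.
\item[(3)] At most four values occur more than once.
\end{itemize}
\end{prop}

\begin{proof}
For a non-empty set $I$ of indices put $G_I=\sum_{i\in I}a_i$ and $N_I=\sum_{i\in I}a_i^2$. The pair $(G_I,N_I)$ has no splitting of weight less than $G_I$, since we could substitute it for the parts indexed by $I$. We show that a failure of any of the assertions produces such a splitting.

(1) Put $a=a_i$, $b=a_{i+1}$ and $N=a^2+b^2$, and suppose that $b^2\geq33a$. From $a\geq b$ we get $\sqrt N\leq a+(\sqrt2-1)b$ and $\sqrt N\leq\sqrt2\,a$. Moreover $8\sqrt2\leq33(2-\sqrt2)^2$, which amounts to $70\sqrt2\leq99$. Therefore $8\sqrt N\leq(2-\sqrt2)^2b^2$, and
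\[
\sqrt N+(8\sqrt N)^{1/2}\leq a+(\sqrt2-1)b+(2-\sqrt2)b=a+b.
\]
Corollary \ref{fill}(2) now gives a contradiction. Thus $a_{i+1}/33<(a_i/33)^{1/2}$, and the two consequences follow, since $a_1\leq g$.

(2) The pair $(1,1)$ has the splitting $1=t(1)$ of weight $0$. The pair $(4a,4a^2)$ has a splitting of weight $0$ by Corollary \ref{fill}(1).

(3) Suppose that $v_1<\dots<v_5$ all occur at least twice. They lie between $2$ and $32$, so $v_3\leq4v_1$ or $v_5\leq4v_3$. In either case there are repeated values $u<v<w\leq4u$. Take two copies of each, so that $G_I=2(u+v+w)$ and $N_I=2(u^2+v^2+w^2)$. Since $|w-u-v|\leq2u$, we have
\[
G_I^2-4N_I=4\big(4uv-(w-u-v)^2\big)\geq0,
\]
and Corollary \ref{fill}(1) gives a contradiction.
\end{proof}

\section{Realizing Picard numbers over $\Q$}\label{sec:realize}

In this section $\rho$ is an element of $R_g$, and $a_1\geq\dots\geq a_r$ are the square parts of a reduced splitting of $(g,\rho)$. Recall that nine imaginary quadratic fields have class number one.

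\subsection{Proof of Theorem \ref{main1}(1)}
For each value $a$ taken by the square parts, select one index $i$ with $a_i=a$, and let $K_i$ be a field of class number $a$. These fields are distinct and have class number at least $2$. By Proposition \ref{reduced}(2) and (3), at most eight indices remain, and we assign distinct fields of class number one to them. Now $h_{K_i}$ divides $a_i$ for every $i$. Lemma \ref{weil} and Proposition \ref{build} show that $\rho\in R_g(\Q)$. \qed

\subsection{Proof of Theorem \ref{main2}(1)}
We need two computational facts. Every positive integer $h\leq194\,902$ is a class number \cite[Section 4.1]{PT}, and every $h\leq32$ is the class number of at least three fields \cite{Watkins}.

Assign distinct fields of class number one to the indices $i\leq9$. If $g\leq10^{1900}$, then Proposition \ref{reduced}(1) gives
\[
a_i\leq33\cdot10^{1900/512}<170\,000\qquad\text{for } i\geq10.
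\]
These parts are at least $2$. Values above $32$ occur at most once, and the others at most three times. We can therefore choose distinct fields $K_i$ with $h_{K_i}=a_i$ for $i\geq10$, and conclude as before. \qed

\subsection{Proof of Theorem \ref{main2}(2)}
Let $g\geq8$ and $1\leq N\leq(g-\sqrt{8g})^2$. By Corollary \ref{fill}(2), the pair $(g,N)$ has a splitting with at most one square part. Using a field of class number one, we get $N\in R_g(\Q)$. This proves the first estimate.

For the second, suppose that $\rho\notin R_g(\Q)$. Then $r\geq10$, since otherwise the fields of class number one would suffice. Put
\[
G=\sum_{i\geq10}a_i,\qquad N=\sum_{i\geq10}a_i^2\leq G^2.
\]
By Proposition \ref{reduced}, we have $a_{i+1}\leq a_i/2$ whenever $a_i\geq132$, and the parts smaller than $132$ have bounded sum. Hence
\[
G\leq2a_{10}+O(1)\leq Cg^{1/512}
\]
for an absolute constant $C$. For every $G'\geq2G$, the pair $(G',N)$ has a splitting of weight $0$ by Corollary \ref{fill}(1). Substituting it for $a_{10},\dots,a_r$, we obtain a splitting of $(g-G+G',\rho)$ with nine square parts. It follows that
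\[
\rho\in R_{g'}(\Q)\qquad\text{for all } g'\geq g+Cg^{1/512}.
\]
Thus a given integer belongs to $R_g\setminus R_g(\Q)$ for only $O(x^{1/512})$ values $g\leq x$. Summing over the integers up to $x^2$ finishes the proof. \qed

\subsection{Proof of Theorem \ref{main2}(3)}
If $2^{i-1}\geq\log_2g$, then $a_i\leq66$ by Proposition \ref{reduced}(1). As no value occurs more than three times, $r$ is bounded by an integer $r(g)=O(\log\log g)$ which does not depend on $\rho$.

Let $q_i$ be the $i$-th prime, put $K_i=\Q(\sqrt{-q_i})$, and let $k_g$ be generated by the $j_{K_i}$ with $i\leq r(g)$. Then $R_g(k_g)=R_g$ by Lemma \ref{weil} and Proposition \ref{build}. Counting reduced binary quadratic forms shows that a class number is at most the absolute value of the discriminant. So $h_{K_i}\leq4q_i=O(i^2)$, and
\[
[k_g:\Q]\leq\prod_{i\leq r(g)}h_{K_i}\leq r(g)^{O(r(g))}\leq(\log g)^{O(\log\log\log g)}.
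\]
This completes the proof of Theorem \ref{main2}. \qed

\section{Picard numbers which force class numbers}\label{sec:converse}

\subsection{Large Picard numbers}
The following is a form of the structure theorem \cite[Corollary 7.6]{HL}. We include a short proof.

\begin{lemma}\label{structure}
For every integer $s\geq0$ there is an integer $n(s)>s$ with the following property. Let $n\geq n(s)$, and let $X$ be a complex abelian variety with
\[
\dim X=n+s,\qquad n^2\leq\rho(X)\leq n^2+s^2.
\]
Then $X$ is isogenous to $E^n\times Y$, where $E$ is a CM elliptic curve and $\Hom(E,Y)=0$.
\end{lemma}

\begin{proof}
Let $X_1,X_2,\dots$ be the isotypic components of $X$, of dimensions $g_1\geq g_2\geq\cdots$. Then $n^2\leq\sum g_i^2\leq g_1(n+s)$, so $g_1\geq n-s$. The other components thus have total dimension at most $2s$, and
\[
n^2-4s^2\leq\rho(X_1)\leq n^2+s^2.
\]
For large $n$ the lower bound exceeds $t(n+s)\geq t(g_1)$. By Lemma \ref{blocks}(3), $X_1$ is isogenous to a power of a CM elliptic curve and $\rho(X_1)=g_1^2$. Once $2n-1>4s^2$, the only square in the above range is $n^2$. Hence $g_1=n$.
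\end{proof}

\subsection{Powers with prime exponent}
Fit\'e and Guitart \cite[Section 2]{FG} proved that if $p$ is prime and $E_K^p$ descends to $\Q$, then the class group of $K$ is trivial, $\Z/p$ or $(\Z/p)^2$. We need to exclude the last case, and to allow any number field. As in their work, we bound the exponent of the class group and study the field of definition of the endomorphisms. For the first step compare also \cite{Narbonne}.

\begin{prop}\label{descent}
Let $k$ be a number field of degree $d$, and let $p$ be an odd prime. If $E_K^p$ descends to $k$, then $h_K=c$ or $h_K=cp$ for some integer $c\leq d$.
\end{prop}

\begin{proof}
Let $H$ be the Hilbert class field of $K$, and put $F=kK$ and $\Gamma=\Gal(HF/F)$. The Artin map identifies $\Gamma$ with a subgroup of the class group, of index $c=[H\cap F:K]\leq d$. We must show that $\Gamma$ has order $1$ or $p$.

Let $B$ be an abelian variety over $F$ with $B_\C$ isogenous to $E_K^p$. The centre $K$ of $\End(B_\C)\otimes\Q\cong M_p(K)$ acts on the tangent space by scalars lying in $F$. Its elements are therefore defined over $F$. Let $\mathfrak f$ be the conductor of the order $K\cap\End(B)$. After dividing $B$ by its $\mathfrak f$-torsion subgroup, we may assume that $\ko_K$ acts on $B$.

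\smallskip
\textbf{Step 1: $\Gamma$ is killed by $p$.} The $\ko_K$-module $\rH_1(B_\C,\Z)$ is a direct sum of fractional ideals $\ga_1,\dots,\ga_p$. Since $\ko_K$ acts by scalars on the tangent space, $B_\C\cong\prod\C/\ga_i$. Let $\gc$ be an ideal whose class lies in $\Gamma$, and extend its Artin symbol to $\sigma\in\Aut(\C/F)$. By the theory of complex multiplication,
\[
\prod_i\C/\ga_i\cong B_\C\cong B_\C^\sigma\cong\prod_i\C/\gc^{-1}\ga_i.
\]
This isomorphism is $\C$-linear on tangent spaces, hence $\ko_K$-linear on lattices. Taking $p$-th exterior powers over $\ko_K$, we find that $\gc^p$ is principal.

\smallskip
\textbf{Step 2: $\Gamma$ is cyclic.} Suppose it is not. Then $h_K\geq p^2$. The quadratic subfield of $\Q(\zeta_p)$ has discriminant $\pm p$, so it is not $K$. Hence $K\cap\Q(\zeta_p)=\Q$.

The group $\Gal(\bar F/F)$ acts on $\End(B_{\bar F})\otimes\Q$ by $K$-algebra automorphisms, through a finite quotient $\Gal(L/F)\subset{\rm PGL}_p(K)$. Over $L$, the variety $B$ contains an elliptic curve with CM by an order of $K$. Its $j$-invariant generates a ring class field over $K$, so $H\subset L$, and $\Gamma$ is a quotient of $\Gal(L/F)$. A Sylow $p$-subgroup of $\Gal(L/F)$ is therefore not cyclic. As $p$ is odd, it contains a subgroup $P\cong(\Z/p)^2$.

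Let $\tilde P\subset{\rm GL}_p(K)$ be the preimage of $P$. A commutator in $\tilde P$ is a scalar matrix of determinant one. It is thus a $p$-th root of unity in $K$, and so is trivial. The elements of $\tilde P$ are semisimple, since their $p$-th powers are scalars. Hence $\bar K^p$ is a direct sum of characters of $\tilde P$.

Let $\mathcal T$ be the set of all characters $\tilde P\to\bar K^\times$ which restrict to the identity on $K^\times$. It is a torsor under $\Hom(P,\mu_p)$, that is, an affine plane over $\F_p$. The characters occurring in $\bar K^p$ form a subset $\Sigma\subset\mathcal T$ with at most $p$ elements. This subset does not lie on a line. Indeed, otherwise all ratios of elements of $\Sigma$ would be trivial on some non-trivial element of $P$, whose lifts would then be scalar matrices.

The group $\Gal(\bar K/K)$ acts on $\mathcal T$ through the values of the characters, and it preserves $\Sigma$. It acts by affine maps whose linear part is multiplication by the cyclotomic character modulo $p$. This character is surjective, because $K\cap\Q(\zeta_p)=\Q$. Some element therefore acts as a homothety whose ratio generates $\F_p^\times$. Its orbits are its centre $o$ and the sets $\ell\setminus\{o\}$, where $\ell$ is a line through $o$. Since $\Sigma$ does not lie on a line, it contains two orbits of the second kind. This gives $2(p-1)\leq p$, a contradiction.
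\end{proof}

\subsection{Proof of Theorem \ref{main1}(2)}
Call an odd prime $p$ \emph{missing} if none of $p,2p,\dots,dp$ is a class number. Assuming that infinitely many primes are missing, we show that $R_g(k)\neq R_g$ for all large $g$.

By Heilbronn's theorem \cite{Heilbronn}, only finitely many imaginary quadratic fields have class number at most $d$. Let $r$ be an integer larger than the number of these fields. Choose missing primes $p_1,\dots,p_r$ successively, in such a way that
\[
p_i\geq n(p_1+\dots+p_{i-1})\qquad(1\leq i\leq r),
\]
with $n(\cdot)$ as in Lemma \ref{structure}. Put $s=p_1+\dots+p_r$. For $g\geq s+n(s)$ consider
\[
\rho:=(g-s)^2+p_1^2+\dots+p_r^2.
\]
A product of powers of $r+1$ non-isogenous CM elliptic curves shows that $\rho\in R_g$.

Suppose that $A$ is an abelian variety of dimension $g$ over $k$ with $\rho(A_\C)=\rho$. By Lemma \ref{structure}, $A_\C$ is isogenous to $E_{K_0}^{g-s}\times Y$ for some field $K_0$, with $\Hom(E_{K_0},Y)=0$. Then $\dim Y=\sum p_i$ and $\rho(Y)=\sum p_i^2$, so the lemma applies to $Y$ with $n=p_r$. Continuing in this way, we obtain an isogeny
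\[
A_\C\sim E_{K_0}^{g-s}\times E_{K_r}^{p_r}\times\dots\times E_{K_1}^{p_1}
\]
with pairwise distinct fields $K_i$.

The Galois group of $k$ permutes the isotypic components of $A_{\bar k}$. Their dimensions $p_1<\dots<p_r<g-s$ are distinct, so each of them is defined over $k$. In other words, each $E_{K_i}^{p_i}$ descends to $k$. As $p_i$ is missing, Proposition \ref{descent} gives $h_{K_i}\leq d$ for $i=1,\dots,r$. This contradicts the choice of $r$. \qed

\section{Divisor classes defined over the ground field}\label{sec:rational}

We conclude with the proof of Theorem \ref{main3}. If $(g,\rho)$ has a splitting of weight $0$, all endomorphisms of the variety \eqref{product} are defined over $\Q$. In that case $\rho\in P_g(k)$ for every $k$.

\subsection{Proof of part (1)}
The right-hand side is the set of those $\rho$ for which $(g,\rho)$ has a splitting of weight $0$, so one inclusion has just been shown. For the other, we may assume that $k\subset\R$, because $P_g(k)$ does not depend on the embedding of $k$. Let $A$ be an abelian variety over $k$. By Lemma \ref{blocks}(2), every complex or quaternionic block contributes at most $\gamma^2/4$ to $\rho_k(A)$, and Corollary \ref{fill}(1) provides it with a splitting of weight $0$. A real block has such a splitting as in Lemma \ref{exists}. Concatenating these proves the claim. \qed

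\subsection{Proof of part (2)}
Suppose first that $k$ contains the Hilbert class field $K(j_K)$ of an imaginary quadratic field $K$. Then $E_K$ has a model $E$ over $k$ with all its endomorphisms defined over $k$. For $g\geq8$ and $1\leq\rho\leq(g-\sqrt{8g})^2$, Corollary \ref{fill}(2) gives a splitting of $(g,\rho)$ with at most one square part. Using a power of $E$ for this part in \eqref{product}, we get $\rho\in P_g(k)$. The limit is therefore $1$.

Now suppose that $k$ contains no such field. Then no elliptic curve over $k$ has CM defined over $k$, for otherwise $k$ would contain a ring class field. By Lemma \ref{blocks}(3) and additivity, all elements of $P_g(k)$ are at most $t(g)$. Conversely, let $g\geq4$ and $1\leq\rho\leq\frac12(g-2\sqrt g)^2$, and write $\rho-1=t(b)+u$ with $0\leq u\leq b$. Then $b<g-2\sqrt g$, and Lemma \ref{tau} gives
\[
\tau(\rho-1)\leq b+2\sqrt b<g.
\]
By Corollary \ref{fill}(1), $(g,\rho)$ has a splitting of weight $0$, so $\rho\in P_g(k)$. The limit is therefore $1/2$. \qed

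\begin{thebibliography}{99}

\bibitem{Cox} D.~A. Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.

\bibitem{FG} F.~Fit\'e and X.~Guitart, Fields of definition of elliptic $k$-curves and the realizability of all genus 2 Sato--Tate groups over a number field, \emph{Trans. Amer. Math. Soc.} 370 (2018); arXiv:1511.02322.

\bibitem{Heilbronn} H.~Heilbronn, On the class-number in imaginary quadratic fields, \emph{Quart. J. Math.} 5 (1934), 150--160.

\bibitem{HJKMP} S.~Holmin, N.~Jones, P.~Kurlberg, C.~McLeman and K.~Petersen, Missing class groups and class number statistics for imaginary quadratic fields, \emph{Exp. Math.} 28 (2019), 233--254.

\bibitem{HL} K.~Hulek and R.~Laface, On the Picard numbers of abelian varieties, arXiv:1703.05882.

\bibitem{Laface} R.~Laface, On the Picard numbers of abelian varieties in positive characteristic, arXiv:1803.08704.

\bibitem{Mumford} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

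\bibitem{Narbonne} F.~Narbonne, Polarized products of elliptic curves with complex multiplication and field of moduli $\Q$, arXiv:2203.11982.

\bibitem{PT} D.~Platt and T.~Trudgian, Zeros of quadratic Dirichlet $L$-functions, arXiv:2610.29018.

\bibitem{Shimura} G.~Shimura, On analytic families of polarized abelian varieties and automorphic functions, \emph{Ann. of Math.} 78 (1963), 149--192.

\bibitem{Silverman} J.~H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.

\bibitem{Sound} K.~Soundararajan, The number of imaginary quadratic fields with a given class number, \emph{Hardy--Ramanujan J.} 30 (2007), 13--18.

\bibitem{Watkins} M.~Watkins, Class numbers of imaginary quadratic fields, \emph{Math. Comp.} 73 (2004), 907--938.

\bibitem{Zarhin} Yu.~G. Zarhin, Hyperelliptic Jacobians without complex multiplication, \emph{Math. Res. Lett.} 7 (2000), 123--132.

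\end{thebibliography}

\end{document}
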